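\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bo{\mathbb{O}}
\newcommand \g{\mathfrak{g}}
\newcommand \h{\mathfrak{h}}
\newcommand \m{\mathfrak{m}}
\newcommand \n{\mathfrak{n}}
\newcommand \cH{\mathcal{H}}
\newcommand \sK{\mathsf{K}}
\newcommand \sS{\mathsf{S}}
\newcommand \sD{\mathsf{D}}
\newcommand \sT{\mathsf{T}}
\newcommand \sW{\mathsf{W}}
\newcommand \ir{\mathrm{i}}
\newcommand \id{\mathrm{id}}
\newcommand \Ff{\mathrm{F}_4}
\newcommand \ad{\operatorname{ad}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \Sym{\operatorname{Sym}}
\newcommand \diag{\operatorname{diag}}
\renewcommand \Re{\operatorname{Re}}
\renewcommand \Im{\operatorname{Im}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

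\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quadratic Killing tensors on symmetric spaces]{A short proof of the classification of quadratic Killing tensors on rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quadratic Killing tensor field is a first integral of the geodesic flow which is quadratic in the velocities. Matveev and Nikolayevsky classified these fields on the quaternionic projective spaces, by induction on the dimension, and on the Cayley plane, by a computer calculation. We give a short proof which covers both cases and can be checked by hand. A Killing tensor field of highest weight is determined by its value at one point, and this value satisfies a first order equation which is solved in a few lines. We also give short proofs of their theorems on top slot Killing tensor fields, on duality and on products. In particular, we show that a top slot Killing tensor field is homogeneous in normal coordinates on every Riemannian manifold.
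\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A symmetric tensor field $K$ of rank $d$ on a Riemannian manifold $M$ is called \emph{Killing} if the full symmetrisation of $\nabla K$ vanishes. We identify $TM$ with $T^*M$ and regard $K$ as a function on $TM$ which is a homogeneous polynomial of degree $d$ on each fibre. Then $K$ is Killing precisely when it is a first integral of the geodesic flow. Such functions form a graded algebra $\sK(M)=\bigoplus_d \sK^d(M)$. The space $\sK^1(M)$ consists of the Killing vector fields, and the elements of the subalgebra $\sS(M)$ which it generates are called \emph{decomposable}.

It was asked in~\cite[Question~3.9]{BMMT} whether $\sK(M)=\sS(M)$ when $M$ is symmetric. For simply connected compact spaces of rank one, the answer is
\begin{itemize}
  \item yes for the spheres~\cite{ST1,Tak,Tho} and for the complex projective spaces~\cite{ST2,East};
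  \item no, already for $d=2$, for the quaternionic projective spaces $\bh P^m$, $m \ge 3$, and for the Cayley plane $\bo P^2$~\cite{MN1}.
\end{itemize}

The examples of~\cite{MN1} are as follows. A tangent vector to $\bh P^m$ is a pair of columns $x,v \in \bh^{m+1}$ with $x^*x=1$ and $x^*v=0$, taken up to simultaneous right multiplication by a unit quaternion. For a quaternionic Hermitian matrix $B$, put
\begin{equation}\label{eq:T}
  T_B(x,v)=|\Im (x^*Bv)|^2.
\end{equation}
The family in~\cite[Section~2]{MN1} is the polarisation of~\eqref{eq:T} with respect to $B$, and so has the same span. The Cayley plane is the set of idempotents of trace $1$ in the Albert algebra $H_3(\bo)$, so that its tangent vectors are elements $Y \in H_3(\bo)$. For a traceless $B \in H_3(\bo)$, put
\begin{equation}\label{eq:C}
  C_B(Y)=\tfrac{d}{ds}\big|_{s=0}\det(Y+sB).
\end{equation}
Up to a constant factor, these are the fields of~\cite[Section~3]{MN1}.

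Our main purpose is to give a short proof of the classification theorem of Matveev and Nikolayevsky.

\begin{theorem}[{\cite[Theorem~4]{MN3}}] \label{t:main}
{\ }
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:hp2} On $\bh P^2$ one has $\sK^2=\sS^2$.
  \item \label{it:hpm} On $\bh P^m$, $m \ge 3$, the space $\sK^2$ is spanned by $\sS^2$ and the fields $T_B$.
  \item \label{it:op2} On $\bo P^2$, the space $\sK^2$ is spanned by $\sS^2$ and the fields $C_B$.
\end{enumerate}
\end{theorem}

The proof in~\cite{MN3} first reduces the problem to a linear system, by Theorem~\ref{t:top} below. For $\bh P^m$ the system is solved by induction on $m$, with the help of some commutative algebra. For $\bo P^2$ it has $5440$ unknowns and is solved by computer. We know of three other approaches; see also the report~\cite{MNN}.
\begin{itemize}
  \item Assertion~\eqref{it:op2} can be derived from the prolongation of the Killing equation developed by Eastwood and Leistner~\cite[\S 4.7]{EL}.
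  \item Dearricott and Nikolayevsky~\cite{DN} find generators of the whole algebra $\sK(\bh P^m)$. They lift Killing tensor fields to $S^{4m+3}$ by solving a chain of differential equations, and then apply invariant theory. For $m=2$ they rely on assertion~\eqref{it:hp2}.
  \item Jentsch~\cite{J} identifies $\sK(M)$ with the normalisation of $\sS(M)$, using theorems of Knop and Bulois, and then determines generators case by case.
\end{itemize}
The last two works treat tensors of all ranks, whereas Theorem~\ref{t:main} concerns only quadratic ones.

Our proof uses none of these results, nor Theorem~\ref{t:top}. It suffices to find the highest weight vectors of $\sK^2(M)$ as a module over the isometry group. Such a vector is determined by its value at one point, which is a single quadratic form. The Killing condition gives one equation~\eqref{eq:Euler} for that form, with three families of solutions. Two of them come from decomposable fields, and the third is supplied by~\eqref{eq:T} and~\eqref{eq:C}.

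\smallskip

We also reprove the other three theorems of~\cite{MN3}. A field $K \in \sK^d(M)$ is called \emph{top slot} at a point if its $(d-1)$-jet vanishes there. We write $X$ for the geodesic normal coordinates centred at a point $o$ and $P$ for the conjugate momenta, and view both as vectors of $T_oM$.

\begin{theorem}[{\cite[Theorem~3]{MN3}}] \label{t:top}
Let $M$ be a compact irreducible symmetric space with the curvature tensor $R$ at $o \in M$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:span} The quadratic Killing tensor fields which are top slot at some point span $\sK^2(M)$.
  \item \label{it:homog} If $K \in \sK^2(M)$ is top slot at $o$, then $K(X,P)=K_2(X,X,P,P)$ for a constant tensor $K_2$ on $T_oM$ symmetric in the first two and in the last two arguments.
  \item \label{it:eqs} A tensor field of this form is Killing if and only if, for all $X,P \in T_oM$,
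  \begin{gather}
    K_2(X,X,X,P)=0, \label{eq:0}\\
    K_2(X,X,P,R(X,P)P)=K_2(P,P,X,R(P,X)X), \label{eq:1}\\
    K_2(X,X,R(X,P)P,R(X,P)P)=K_2(P,P,R(P,X)X,R(P,X)X). \label{eq:2}
  \end{gather}
\end{enumerate}
\end{theorem}

In~\eqref{it:eqs} the field may be defined on a normal ball around $o$, or be an analytic field on $M$ with the given expansion at $o$; see also Remark~\ref{r:ext}. In~\cite{MN3}, assertion~\eqref{it:homog} is obtained from a recursion for the Taylor coefficients and the Pieri formula. We deduce it directly from the Gauss lemma, for any rank and on any Riemannian manifold (Proposition~\ref{p:homog}). Our proofs of~\eqref{it:span} and~\eqref{it:eqs} are shortened versions of those in~\cite{MN3}.

\begin{theorem}[{\cite[Theorems~1 and~2]{MN3}}] \label{t:str}
Let $M$ be a simply connected symmetric space.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:dual} If $M'$ is the simply connected dual of $M$, then the graded algebras $\sK(M) \otimes \bc$ and $\sK(M') \otimes \bc$ are isomorphic.
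  \item \label{it:prod} If $M=M_0 \times \dots \times M_r$ is the de Rham decomposition, then $\sK(M)=\sK(M_0) \otimes \dots \otimes \sK(M_r)$.
\end{enumerate}
\end{theorem}

The proofs of the three theorems are independent of one another.

\section{Preliminaries}
\label{s:prel}

\subsection{Killing tensor fields}

All manifolds are connected. An element of $\sK^d(M)$ is determined by its $d$-jet at a point, and so $\dim \sK^d(M) < \infty$ \cite[Theorem~4.3]{Tho}. We denote by $K_x$ the restriction of $K$ to $T_xM$ and call it the \emph{value} of $K$ at $x$. In terms of the Poisson bracket, the Killing condition reads $\{\cH,K\}=0$, where $\cH(\xi)=\frac12\|\xi\|^2$. A subscript $\bc$ denotes complexification, and inner products are extended bilinearly.

\subsection{Symmetric spaces}

We use the standard theory~\cite{H1}. Let $M=G/H$ be a symmetric space, where $G$ is the identity component of the isometry group and $H$ is the stabiliser of $o$. Let $\g=\h \oplus \m$ be the Cartan decomposition, with $\m=T_oM$. Then $R(X,Y)Z=-[[X,Y],Z]$, and the Jacobi operator is $R_XY=R(Y,X)X=-\ad_X^2Y$.

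The group $G$ acts on $\sK(M)$ by $(g.K)(\xi)=K(g^{-1}\xi)$, and so $\g$ acts by derivations. For $X \in \m$, the curve $t \mapsto \exp(tX)X$ in $TM$ is an orbit of the geodesic flow. Hence for $K \in \sK(M)$, $X \in \m$ and $A \in \h$ we have
\begin{equation}\label{eq:basic}
  (X.K)_o(X)=0, \qquad (A.K)_o(X)=-\partial_{[A,X]}K_o(X),
\end{equation}
where $\partial_Y$ is the derivative in the direction $Y \in \m$.

For $Z \in \g$, let $\mu_Z \in \sK^1(M)$ be the corresponding Killing vector field. The map $Z \mapsto \mu_Z$ is equivariant, and the value of $\mu_Z$ at $o$ is $\<Z_\m,\cdot\>$. If $M$ is compact and irreducible, the metric is decomposable: it is proportional to $\sum_i \mu_{Z_i}^2$, where the basis $\{Z_i\}$ is orthonormal for an invariant inner product on $\g$.

\section{Killing tensor fields of highest weight. Proof of Theorem~\ref{t:main}}
\label{s:main}

\subsection{Weights}

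Let $M$ be $\bh P^m$, $m \ge 2$, or $\bo P^2$, scaled so that the sectional curvature ranges over $[1,4]$. All the geodesics are then closed of length $\pi$. Fix a unit vector $a \in \m$. We have
\[
  \m=\br a \oplus \m_1 \oplus \m_2, \qquad R_a|_{\m_j}=j^2\, \id,
\]
where $(\dim \m_1,\dim \m_2)$ is $(4m-4,3)$ or $(8,7)$, respectively \cite[Chapter~3]{Bes}. Throughout this section we write
\[
  X=pa+u+w, \qquad p \in \br,\; u \in \m_1,\; w \in \m_2 .
\]

A vector in a finite-dimensional complex $G$-module has \emph{weight} $k \in \br$ if $a$ multiplies it by $\ir k$. As $G$ is compact, the module is the sum of its weight spaces. Since $\ad_a$ interchanges $\h$ and $\m$, the weights of $\g_\bc$ are $0,\pm1,\pm2$. The vectors
\[
  u^+=u-\ir[a,u], \qquad w^+=w-\tfrac{\ir}{2}[a,w]
\]
have weights $1$ and $2$. The next lemma is well known (compare~\cite{CDKR}); we prove it to fix the constants.

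\begin{lemma}\label{l:br}
The formula $J_wu=\frac12[[a,w],u]$ defines a skew-symmetric operator $J_w$ on $\m_1$ with $J_w^2=-\|w\|^2\id$. Moreover,
\[
  [[a,u],u]=-\|u\|^2a, \qquad [[a,w],w]=-4\|w\|^2a, \qquad [[a,u],w]=J_wu.
\]
\end{lemma}
\begin{proof}
The planes $a \wedge u$ and $a \wedge w$ have the extremal curvatures $1$ and $4$. So $a$ is an eigenvector of $R_u$ and of $R_w$, which gives the first two identities. The third is the $\m$-component of the relation $[u^+,w^+]=0$, which holds as $3$ is not a weight of $\g_\bc$.

Let $\|w\|=1$ and $b=\frac12[a,w] \in \h$. Then $[a,w]=2b$, $[w,b]=2a$ and $[b,a]=2w$, so $a,w,b$ span a subalgebra $\mathfrak{su}(2)$ in which $b$ is conjugate to $a$. This subalgebra involves only even weights, and so preserves the sum of the weight spaces $\pm1$ of $\g_\bc$. On that sum $\ad_a^2=-\id$, and hence $\ad_b^2=-\id$. Intersecting with $\m$, we see that $J_w=\ad_b$ is an orthogonal complex structure on $\m_1$.
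\end{proof}

\subsection{Primitive fields}

Let $\n \subset \g_\bc$ be the sum of the weight spaces $1$ and $2$. We call a weight vector \emph{primitive} if it is annihilated by $\n$. In any module, the vectors of the largest weight are primitive.

\begin{proposition}\label{p:prim}
Let $K \in \sK^2(M)_\bc$ be a nonzero primitive field of weight $k$. Then $K_o \ne 0$, and one of the following holds:
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
  \item \label{it:w0} $k=0$ and $K_o(X)=c\|X\|^2$, where $c \in \bc$;
  \item \label{it:w2} $k=2$ and $K_o(X)=\<Su,u\>$, where $S$ is a symmetric operator on $(\m_1)_\bc$ commuting with all the $J_w$;
  \item \label{it:w4} $k=4$ and $K_o(X)$ is a quadratic form in $w$ alone.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $X \in \m$ can be written as
\begin{equation}\label{eq:Iw}
  X=pa+(u^++w^+)+\ir A, \qquad A=[a,u+\tfrac12w] \in \h.
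\end{equation}
Thus $\g_\bc$ is the sum of $\h_\bc$ and the subalgebra $\bc a+\n$, and the latter preserves the line $\bc K$. By the Poincar\'e--Birkhoff--Witt theorem, the $G$-module generated by $K$ is $U(\h_\bc).K$. If $K_o=0$, then by~\eqref{eq:basic} all the elements of this module vanish at $o$. They include all the translates of $K$, so $K=0$, a contradiction.

By~\eqref{eq:Iw} we have $X.K=\ir(kpK+A.K)$, and so~\eqref{eq:basic} gives $\partial_{[A,X]}K_o=kpK_o$ at the point $X$. Computing $[A,X]$ by Lemma~\ref{l:br}, we obtain
\begin{equation}\label{eq:Euler}
  -(\|u\|^2+2\|w\|^2)\,\partial_aK_o+p\,\partial_{u+2w}K_o+2\,\partial_{J_wu}K_o=kpK_o .
\end{equation}

Write $K_o=c\|X\|^2+p\,\ell(u,w)+F(u,w)$, with $\ell$ linear and $F$ quadratic. Putting $u=w=0$ in~\eqref{eq:Euler} we get $kc=0$. The term $c\|X\|^2$ therefore contributes to neither side of~\eqref{eq:Euler}, as $[A,X] \perp X$. Putting $p=0$ we get
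\[
  (\|u\|^2+2\|w\|^2)\,\ell=2\,\partial_{J_wu}F .
\]
The right-hand side vanishes if $u=0$ or $w=0$, and so $\ell=0$. What remains of~\eqref{eq:Euler} is
\[
  \partial_{u+2w}F=kF, \qquad \partial_{J_wu}F=0 .
\]
If $F=0$, we are in case~\eqref{it:w0}. Otherwise the first equation leaves three possibilities, in each of which $c=0$: either $k=2$ and $F=\<Su,u\>$ with $S$ symmetric, or $k=3$ and $F=\<Nw,u\>$ with $N$ linear, or $k=4$ and $F$ depends only on $w$. For $k=2$, the second equation says that $SJ_w=J_wS$. For $k=3$, it says that $J_wNw=0$, so $N=0$ and this case does not occur.
\end{proof}

\begin{remark}
The first paragraph of the proof is the classical argument with the Iwasawa decomposition, familiar from the Cartan--Helgason theorem~\cite[Chapter~V, \S 4]{H2}. The vector field on the left-hand side of~\eqref{eq:Euler} gives Euler's equations for the geodesics of the noncompact dual of $M$, viewed as a solvable group. The condition $[S,J_w]=0$ also appears in the study of left-invariant quadratic integrals on $2$-step nilpotent groups~\cite{KOR,dBM}.
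\end{remark}

Call a real symmetric operator on $\m_1$ \emph{admissible} if it commutes with all the $J_w$.

\begin{corollary}\label{c:crit}
Let $\sT \subset \sK^2(M)_\bc$ be a submodule containing the decomposable fields. Suppose that for every admissible $S$, it contains a primitive field of weight $2$ with the value $\<Su,u\>$ at $o$. Then $\sT=\sK^2(M)_\bc$.
\end{corollary}
\begin{proof}
Each value listed in Proposition~\ref{p:prim} is attained by a primitive element of $\sT$ of the corresponding weight. In case~\eqref{it:w0}, take a multiple of the metric. In case~\eqref{it:w2}, apply the assumption to the real and the imaginary parts of $S$. In case~\eqref{it:w4}, take linear combinations of the fields $\mu_{w^+}^2$, $w \in \m_2$; here $\mu_{w^+}$ is primitive of weight $2$, with the value $\<w,\cdot\>$. By Proposition~\ref{p:prim}, a primitive field of a given weight is determined by its value at $o$, so all the primitive fields lie in $\sT$. An invariant complement to $\sT$ therefore has no nonzero vector of the largest weight, and so is zero.
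\end{proof}

We find the required fields as weight components. If $K=\sum_k K^{(k)}$ is the weight decomposition of $K$, then
\begin{equation}\label{eq:Fourier}
  K(\exp(ta)X)=\sum\nolimits_k e^{-\ir kt}K^{(k)}_o(X), \qquad X \in \m.
\end{equation}
Below, $e_0,e_1,\dots$ are the standard columns, and $\rho_t$ is the real rotation of the $(e_0,e_1)$-plane through the angle $t$.

\subsection{Quaternionic projective spaces}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:hp2} and~\eqref{it:hpm}]
Take $o=e_0\bh$. A tangent vector $(e_0,v)$ corresponds to the matrix $ve_0^*-e_0v^* \in \m \subset \mathfrak{sp}(m+1)$. Take $a=e_1$, so that $\exp(ta)=\rho_t$, $\m_1=e_2\bh+\dots+e_m\bh$ and $\m_2=e_1\Im \bh$. For $w=e_1q$ we have $\frac12[a,w]=\diag(-q,q,0,\dots,0)$ and $J_wu=uq$. So the admissible operators are the quaternionic Hermitian matrices of size $m-1$.

A unit speed geodesic lifts to a horizontal curve with $\dot x=v$ and $\dot v=-x$. Along it, $\Im(x^*Bv)$ and the matrix $\mu=vx^*-xv^*$ are constant. Hence $T_B$ is Killing, and the real components of $\mu$ are Killing vector fields. For a Hermitian matrix $B$, consider the Gram determinant
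\[
  D_B(x,v)=(x^*Bx)(v^*Bv)-|x^*Bv|^2 .
\]
Since
\[
  \tfrac12\Re\Tr(B\mu B\mu)=\Re\big((x^*Bv)^2\big)-(x^*Bx)(v^*Bv)=-D_B-2T_B,
\]
the field $D_B$ is Killing and equals $-2T_B$ modulo decomposable fields.

Let $\sD$ be the complex span of the fields $D_B$; it is a $G$-module. As $D_B(x,vq)=|q|^2D_B(x,v)$ for $q \in \bh$, every $K \in \sD$ satisfies $K_o(w)=\|w\|^2K_o(a)$. This rules out case~\eqref{it:w4} of Proposition~\ref{p:prim}. So the largest weight of $\sD$ is at most $2$, and all its elements of weight $2$ are primitive.

Given an admissible $S$, put $B=\diag(1,0,S)$. Then
\[
  D_B(\exp(ta)u)=D_B(e_0\cos t+e_1\sin t,\,u)=\<Su,u\>\cos^2t .
\]
By~\eqref{eq:Fourier} and Proposition~\ref{p:prim}, the primitive field $4D_B^{(2)} \in \sD$ has the value $\<Su,u\>$ at $o$. Corollary~\ref{c:crit} with $\sT=\sS^2(M)_\bc+\sD$ proves~\eqref{it:hpm}.

If $m=2$, then $S$ is a real number, and it is enough to take $S=1$. Then $B=\id-e_1e_1^*$ and $x^*Bv=-\bar x_1v_1$, so that
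\[
  T_B=|\Im(\bar x_1v_1)|^2=|\Im(v_1\bar x_1)|^2=\tfrac14|\mu_{11}|^2 .
\]
Thus $D_B$ is decomposable, and so is $D_B^{(2)}$. Corollary~\ref{c:crit} with $\sT=\sS^2(M)_\bc$ proves~\eqref{it:hp2}.
\end{proof}

\subsection{The Cayley plane}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:op2}]
An eigenspace of an admissible operator which contains $u \ne 0$ also contains the $7$-dimensional space $\{J_wu \mid w \in \m_2\} \subset u^\perp$. As $\dim \m_1=8$, the admissible operators are scalar. By Proposition~\ref{p:prim} and Corollary~\ref{c:crit}, it suffices to find one nonzero primitive field of weight $2$ in the complex span of the fields $C_B$.

The group $G=\Ff$ of automorphisms of $H_3(\bo)$ preserves the trace and the determinant, so the map $B \mapsto C_B$ is equivariant. Take $o=e_0e_0^*$. Conjugation by $\rho_t$ is a one-parameter subgroup $\exp(ta)$ of $\Ff$. It is inverted by the symmetry at $o$, which is conjugation by $\diag(-1,1,1)$, and so $a \in \m$. The geodesic $\exp(ta)o$ has the least period $\pi$, and so $\|a\|=1$. On its velocity $\rho_t(e_0e_1^*+e_1e_0^*)\rho_t^{-1}$, the field $C_B$ takes the constant value $-B_{22}$. Since all geodesics are congruent, the fields $C_B$ are Killing.

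The entries of $\rho_tB\rho_t^{-1}$ have degree at most $2$ in $\cos t$ and $\sin t$. Hence the weights of the module spanned by the $C_B$ are at most $2$, and its elements of weight $2$ are primitive. For $B=\diag(-1,1,0)$ and $Y=e_0e_2^*+e_2e_0^* \in T_oM$ we have
\[
  C_B(\exp(ta)Y)=\frac{d}{ds}\Big|_{s=0}\det
  \begin{pmatrix} -s&0&\cos t\\ 0&s&\sin t\\ \cos t&\sin t&0\end{pmatrix}=-\cos 2t ,
\]
and so $C_B^{(2)} \ne 0$ by~\eqref{eq:Fourier}.
\end{proof}

\section{Top slot fields. Proof of Theorem~\ref{t:top}}
\label{s:top}

Assertion~\eqref{it:homog} is a special case of the following fact, which for symmetric spaces is~\cite[Proposition~2(a)]{MN3}.

\begin{proposition}\label{p:homog}
Let $M$ be any Riemannian manifold, and let $K \in \sK^d(M)$ be top slot at $o$. Then on a normal ball centred at $o$, the function $K(X,P)$ is a homogeneous polynomial of degree $d$ in $X$.
\end{proposition}
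\begin{proof}
As a function on $T^*M$, the field $K$ has zero $(d-1)$-jet at every point of $T_o^*M$. By the Gauss lemma, the time one map of the geodesic flow takes $(0,X)$ to $(X,X)$. This map preserves $K$, so $K$ has zero $(d-1)$-jet at $(X,X)$. Hence the polynomial $P \mapsto K(X,X+P)$ has no terms of degree less than $d$, that is,
\[
  K(X,X+P)=K(X,P).
\]
A periodic polynomial is constant, so $K(X,P+tX)$ does not depend on $t$. This means that $K$ Poisson commutes with $\frac12\|X\|^2$. It then commutes with $\{\frac12\|X\|^2,\cH\}$, which equals $\<X,P\>$, again by the Gauss lemma. Therefore $\sum_i x^i\,\partial K/\partial x^i=\sum_i p_i\,\partial K/\partial p_i=d \cdot K$. Finally, a homogeneous function which is smooth at the origin is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}\eqref{it:eqs}]
In normal coordinates we have $2\cH=\<f(R_X)P,P\>$, where $f(t)=t/\sin^2\sqrt t$; this follows from~\cite[Chapter~IV, Theorem~4.1]{H1}. All the Taylor coefficients of $f(t)=\prod_{j \ge 1}(1-t/(\pi j)^2)^{-2}$ are positive. Comparing the degrees in $X$, we see that $K=K_2(X,X,P,P)$ commutes with $\cH$ if and only if it commutes with $\<R_X^jP,P\>$ for every $j \ge 0$. So we may replace $\cH$, near $X=0$, by
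\[
  \cH'=\tfrac12\<(\id-R_X)^{-1}P,P\>.
\]

The condition with $j=0$ says that $K$ is annihilated by $\sum_i p_i\,\partial/\partial x^i$, and~\eqref{eq:0} says that it is annihilated by $\sum_i x^i\,\partial/\partial p_i$. These two operators generate an algebra $\mathfrak{sl}(2)$, and their commutator annihilates $K$. So either condition means that $K$ is $\mathrm{SL}(2)$-invariant. By the first fundamental theorem for $\mathrm{SL}(2)$ \cite[Section~11.1.2]{P}, this is equivalent to $K=Q(X \wedge P,X \wedge P)$ for a symmetric bilinear form $Q$ on $\Lambda^2\m$. We assume this from now on.

The Lagrangian of $\cH'$ is $\frac12(\|V\|^2-\<R_XV,V\>)$, where $V=\dot X$. With $A=R(X,V)$, the equations of motion are $P=V+AX$ and $\dot P=-AV$. Hence
\[
  X \wedge P=X \wedge V+X \wedge AX, \qquad \tfrac{d}{dt}(X \wedge P)=-\Omega, \qquad \Omega=X \wedge AV-V \wedge AX .
\]
Separating the degrees in $X$ once more, we find that $K$ is an integral if and only if
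\[
  Q(X \wedge V,\Omega)=0 \quad \text{and} \quad Q(X \wedge AX,\Omega)=0 \qquad \text{for all } X,V \in \m .
\]
The first equation is~\eqref{eq:1}, with $V$ in place of $P$. For the second, we may assume that $X$ and $V$ span a plane. Consider the symmetric form $\beta(Y,Z)=Q(Y \wedge AZ+Z \wedge AY,\Omega)$ on that plane. Up to a nonzero factor, it does not depend on the choice of the basis $X,V$. The second equation reads $\beta(X,X)=0$, and~\eqref{eq:2} reads $\beta(X,V)=0$. Imposed for all bases, each of them means that $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}\eqref{it:span}]
The span $\sW$ of the top slot quadratic fields is invariant under all isometries and contains $\mu_A\mu_{A'}$ for $A,A' \in \h$. Applying $v \in \m$ twice to $\mu_A^2$ gives $2\mu_{[v,A]}^2+2\mu_A\mu_{[v,[v,A]]}$, and so $\mu_{[v,A]}^2 \in \sW$.

The map $\m \times \h \to \m$, $(v,A) \mapsto [v,A]$, is a submersion at some point. Indeed, take $v$ regular in a Cartan subspace $\mathfrak{t} \subset \m$, and take $A$ with a nonzero component in every root space $\h_\alpha$. A vector of $\m$ orthogonal to $[v,\h]+[\m,A]$ commutes with $v$ and with $A$. So it lies in $\mathfrak{t}$ and is annihilated by all the roots, and hence is zero. Thus $\mu_y^2 \in \sW$ for all $y$ in an open subset of $\m$, and therefore for all $y \in \m$.

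Let $r$ be the symmetry at $o$, and let $K \in \sK^2(M)$. Subtracting from $K+r.K$ a combination of the fields $\mu_y^2$, we get an $r$-invariant field which vanishes at $o$. By parity, its first derivatives vanish there as well. Hence $K+r.K \in \sW$. Now let $\sW'$ be a complement to $\sW$ invariant under the full isometry group, which is compact. For $K \in \sW'$ we get $K+r.K=0$, and so $2K_o=0$. The same applies to all the translates of $K$, whence $\sW'=0$.
\end{proof}

\section{Duality and products. Proof of Theorem~\ref{t:str}}
\label{s:str}

The following form of Frobenius reciprocity is a converse to~\eqref{eq:basic}. The formula in its proof is also used in~\cite[Lemma~3.1]{J}.

\begin{lemma}\label{l:Frob}
Let $M$ be a simply connected symmetric space and $E$ a finite-dimensional complex $\g$-module. Let $\varepsilon \colon E \to \Sym^d \m_\bc^*$ be an $\h$-equivariant linear map with $\varepsilon(X.K)(X)=0$ for all $X \in \m$ and $K \in E$. Then there is a unique $\g$-equivariant linear map $E \to \sK^d(M)_\bc$, $K \mapsto \hat K$, such that $\hat K_o=\varepsilon(K)$.
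\end{lemma}
\begin{proof}
The universal cover of $G$ acts on $E$ and on $M$, and the only possible definition is $\hat K(gX)=\varepsilon(g^{-1}.K)(X)$. It is consistent because the stabiliser of $o$ is connected. By the condition on $\varepsilon$, the function $\hat K(g\exp(tX)X)$ does not depend on $t$, so $\hat K$ is Killing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:str}]
For~\eqref{it:dual}, note that the hypotheses of Lemma~\ref{l:Frob} involve only the decomposition $\g_\bc=\h_\bc \oplus \m_\bc$. This is the same for $M$ and $M'$, since $\g'=\h \oplus \ir\m$. Taking $\varepsilon(K)=K_o$, we obtain maps in both directions between $\sK^d(M)_\bc$ and $\sK^d(M')_\bc$. By uniqueness, they are mutually inverse and respect multiplication. For the same reason they respect pullbacks from the factors of a product.

For~\eqref{it:prod}, it suffices by induction to treat $M=M_1 \times M_2$ with $M_1$ irreducible and not flat. As in~\cite{MN3}, we may pass to the dual and assume that $M_1$ is compact. The claim is then~\cite[Theorem~1.1]{MN2}; we recall the argument. Let $K \in \sK^d(M)$, and put $\delta_j=\{\cH_j,\cdot\}$, where $\cH_j$ is the Hamiltonian of $M_j$. These operators commute and $\delta_1K=-\delta_2K$, so $\delta_1^{d+1}K=(-\delta_2)^{d+1}K$. In the momenta of $M_1$, all the terms on the left have degree greater than $d$, and all those on the right have degree at most $d$. Hence $\delta_1^{d+1}K=0$. So $K$ is polynomial in time along the trajectories of $\cH_1$, and it is bounded on them by compactness. Therefore $\delta_1K=\delta_2K=0$. It remains to expand $K(\cdot,\xi)$, $\xi \in TM_2$, in a basis for the finite-dimensional space $\bigoplus_{j \le d}\sK^j(M_1)$: the coefficients belong to $\sK(M_2)$.
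\end{proof}

\begin{remark}\label{r:ext}
On a simply connected symmetric space, a Killing tensor field defined on a connected neighbourhood $U$ of $o$ extends to $M$ (compare~\cite[Lemma~1]{MN3}). In particular, so do the fields in Theorem~\ref{t:top}\eqref{it:eqs}. To see this, apply Lemma~\ref{l:Frob} to $E=\sK^d(U)_\bc$. The differences $K-\hat K|_U$ form a $\g$-module of fields vanishing at $o$. So all their jets vanish at $o$, and they are zero.
\end{remark}

\end{document}
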